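\documentclass[hidelinks,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Icl}{I^{\mathrm{cl}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On Viazovska's inequalities in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F11, 26D07, 33C20, 52C17}
\keywords{Modular form, hypergeometric function, inequality, maximum principle, sphere packing, universal optimality}

\begin{document}

\begin{abstract}
Viazovska's solution of the sphere packing problem in dimension $8$ rests on two modular form inequalities. The functions involved belong to a hypergeometric family indexed by a real dimension $d>0$. We prove that the pair of inequalities holds precisely when $d\ge4$. The same threshold governs the two-variable inequalities behind the universal optimality of the $E_8$ and Leech lattices. We also show that in every dimension the analogues of the magic functions have all the required signs. No computer calculations are used.
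\end{abstract}

\maketitle

\section{Introduction}

Viazovska \cite{viazovska} found the densest sphere packing in $\R^8$ by constructing the magic function predicted by Cohn and Elkies \cite{cohn-elkies}. In terms of the Eisenstein series and the Jacobi thetanull functions, let
\[
\phi_0=1728\frac{(E_2E_4-E_6)^2}{E_4^3-E_6^2},\qquad
\psi_I=128\left(\frac{\theta_3^4+\theta_4^4}{\theta_2^8}+\frac{\theta_4^4-\theta_2^4}{\theta_3^8}\right).
\]
The magic function and its Fourier transform owe their signs to the inequalities $A(t)<0<B(t)$ for $t>0$, where
\[
A(t)=-t^2\phi_0(i/t)-\frac{36}{\pi^2}\psi_I(it),\qquad
B(t)=-t^2\phi_0(i/t)+\frac{36}{\pi^2}\psi_I(it).
\]

Our aim is to determine all dimensions in which these inequalities hold. Let $d>0$ be real, and put $p=d/8$. For $m,w>0$ let
\[
H_m(w)=c_m\,w^{-3/2}\,{}_3F_2\Big(-\tfrac12,\tfrac32,m+\tfrac32;\ \tfrac m2+1,\tfrac m2+2;\ -\frac1{4w}\Big),
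\]
where $c_m>0$ is chosen so that $w^2H_m(w)\to1$ as $w\to0$ (see Lemma~\ref{lem:integral}). Set
\[
\Phi(w)=H_{p+1}(w),\qquad
\Psi(w)=\frac{\sqrt{1+4w}}{p+3}\Big((p-3)H_p(w)-3wH_p'(w)\Big).
\]
With the thetanull functions evaluated at $it$, write
\[
X=\frac{\theta_2^4}{\theta_4^4},\qquad W=\frac{9216}{\pi^2}\cdot\frac{(\theta_2\theta_3)^{4-4p}}{\theta_4^4},
\]
and define
\[
A_d(t)=-W\cdot(\Psi+\Phi)(X+X^2),\qquad B_d(t)=W\cdot(\Psi-\Phi)(X+X^2).
\]
Then $A_8=A$ and $B_8=B$, as we check in Section~\ref{sec:V1}. The family is not new. The kernel $\Psi$ comes from work of Maz\'a\v c and Paulos on the conformal bootstrap \cite{mazac,mazac-paulos}. Hartman, Maz\'a\v c and Rastelli \cite{hmr} supplied its companion, and showed that the pair reproduces the magic functions in dimensions $8$ and $24$.

\begin{thm}\label{thm:main}
For every real $d>0$,
\begin{equation}\label{V1}\tag{V1}
A_d(t)<0\qquad(t>0).
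\end{equation}
The inequality
\begin{equation}\label{V2}\tag{V2}
B_d(t)>0\qquad(t>0)
\end{equation}
holds if and only if $d\ge4$. More precisely, for $d\ge4$ there is a continuous function $\rho$ on $[0,1]$, positive on $[0,1)$, such that
\begin{equation}\label{eq:strong}
\begin{aligned}
-\frac{A_d(t)}{2W}&=\frac1{X^2}+\int_0^1\frac{\rho(y)\,dy}{(X+y)^2},\\
\frac{B_d(t)}{2W}&=\frac1{(X+1)^2}+\int_0^1\frac{\rho(y)\,dy}{(X+1-y)^2}.
\end{aligned}
\end{equation}
\end{thm}

Even for $d=8$ this says more than the original inequalities. The two quotients in \eqref{eq:strong} are completely monotonic in $X$, and they have explicit positive lower bounds.

For $d>8$, \eqref{V2} does not control the Fourier transform of the magic function near the origin, which is why a third inequality was needed in dimension $24$ \cite{ckmrv24}. The next theorem covers this region too. Let $\cN=\{p+1,p+3,p+5,\dots\}$, and for $v\in\R^d$ with $|v|^2>p+1$ write
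\[
\cL F(v)=\cos^2\Big(\frac\pi2(|v|^2-p)\Big)\int_0^\infty F(t)e^{-\pi|v|^2t}\,dt .
\]
The Fourier transform is normalized so that it fixes $e^{-\pi|v|^2}$.

\begin{thm}\label{thm:fourier}
Let $d\ge1$ be an integer.
\begin{enumerate}[(a)]
\item There is a radial Schwartz function $f$ on $\R^d$ with $f(v)\le0$ for $|v|^2\ge p+1$ and $\widehat f(v)\ge0$ for all $v$. For $|v|^2>p+1$ we have $f=\cL A_d$ and $\widehat f=\cL B_d$.
\item For each $\alpha>0$ there is a radial Schwartz function $f_\alpha$ on $\R^d$ with $f_\alpha(v)\le e^{-\pi\alpha|v|^2}$ and $\widehat{f_\alpha}(v)\ge0$ for all $v$. For $|v|^2>p+1$ we have $f_\alpha-e^{-\pi\alpha|v|^2}=\cL A_d(\alpha,\cdot)$ and $\widehat{f_\alpha}=\cL B_d(\alpha,\cdot)$, with the kernels defined in \eqref{eq:twokernels}.
\end{enumerate}
In each of the four inequalities, equality holds exactly when $|v|^2\in\cN$.
\end{thm}

The kernels in (b) make sense for all real $d\ge1$.

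\begin{thm}\label{thm:two}
For real $d\ge1$, the inequalities
\begin{equation}\label{V3}\tag{V3}
A_d(\alpha,t)<0<B_d(\alpha,t)\qquad(\alpha,t>0)
\end{equation}
hold if and only if $d\ge4$.
\end{thm}

For $d=8$ and $24$, the set $\cN$ consists of the nonzero squared lengths in the $E_8$ and Leech lattices. There Theorem~\ref{thm:fourier}(a) recovers the magic functions of \cite{viazovska,ckmrv24}. Part (b) recovers the functions with which Cohn, Kumar, Miller, Radchenko and Viazovska \cite{ckmrv} proved universal optimality, and \eqref{V3} is their kernel inequality. We claim no new packing bounds in other dimensions.

The inequalities in \cite{viazovska,ckmrv24,ckmrv} were first verified by computer. Romik \cite{romik} proved \eqref{V1}--\eqref{V2} for $d=8$ by hand. Lee \cite{lee1} treated $d=8$ and $24$ by showing that a quotient of quasimodular forms is monotone, and in \cite{lee2} he reproved some of the modular form inequalities used in \cite{ckmrv24,ckmrv}. Viazovska's construction was extended to other dimensions divisible by $8$ or $4$ in \cite{rolen-wagner,fgh}. Lee \cite{lee3} proved positivity of individual forms from \cite{fgh}, a statement of the type of \eqref{V1}. The comparison \eqref{V2} between two forms is more delicate. For a different family, Gon\c calves and Vedana \cite{gv} verified the corresponding signs by computer for $d\le1200$ with $d\equiv0,8\pmod{24}$. Paulos \cite{paulos} introduced a crossing-symmetric version of the two-variable kernels and of equation \eqref{eq:inteq} below, and observed positivity in the cases he computed. To our knowledge, \eqref{V2} and \eqref{V3} had been proved only for $d=8,24$, and \eqref{V3} only with a computer.

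We use the functional equation and the contour integrals of \cite{mazac-paulos,hmr,paulos}. The new ingredient is that for $d\ge8$ this equation obeys a maximum principle, like that of the square root of the Laplacian, because of the elementary inequality \eqref{eq:K}. For $d\ge8$, the proofs of Theorems \ref{thm:fourier}(b) and \ref{thm:two} use no other result from Sections \ref{sec:V1} and \ref{sec:V2}.

\section{Proof of \eqref{V1}}\label{sec:V1}

For $m>0$, $0\le r\le1$ and $\sigma\ge1$, put
\[
g_m(r)={}_2F_1\big(\tfrac{1-m}2,\tfrac{3-m}2;2;1-r\big),\qquad
M_m(\sigma)=\frac{\Gamma(\sigma)\Gamma(\sigma+m)}{\Gamma(\sigma+\frac{m+1}2)\Gamma(\sigma+\frac{m-1}2)}.
\]
Define a function $h_m$ and a signed measure $\nu_m$ on $(0,1]$ by
\[
h_m=\frac{m^2-1}{4M_m(2)}\,g_m,\qquad \nu_m=\frac{\delta_1}{M_m(2)}+rh_m(r)\,dr .
\]
The series of $g_m$ converges absolutely on $[0,1]$. Since $nr(1-r)^{n-1}\le1$, it follows that $rg_m'(r)\to0$ as $r\to0$. Euler's transformation $g_m=r^m\,{}_2F_1(\frac{m+3}2,\frac{m+1}2;2;1-r)$ shows that $h_m$ has the sign of $m-1$. Gauss's summation formula gives
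\begin{equation}\label{eq:h0}
h_m(0)=\frac{(m^2-1)(m+3)}{16m}.
\end{equation}

\begin{lem}\label{lem:integral}
We have $\int d\nu_m=1$ and $\int r^{-1}d\nu_m=\frac{m+3}4$. Moreover, $c_m=2M_m(\frac32)/M_m(2)$ and
\begin{equation}\label{eq:integral}
H_m(w)=\frac1{w^2}\int\sqrt{1+4w/r}\;d\nu_m(r).
\end{equation}
\end{lem}

\begin{proof}
By termwise integration and Gauss's formula,
\[
1+\frac{m^2-1}4\int_0^1r^{\sigma-1}g_m(r)\,dr={}_2F_1\big(\tfrac{-1-m}2,\tfrac{1-m}2;\sigma;1\big)=M_m(\sigma).
\]
So $\int r^{\sigma-2}d\nu_m=M_m(\sigma)/M_m(2)$, which gives the two moments. For $4w>1$, the binomial series turns the right side of \eqref{eq:integral} into
\[
2w^{-3/2}\sum_{n\ge0}\frac{(-1/2)_n}{n!}\,\frac{M_m(n+3/2)}{M_m(2)}\Big(-\frac1{4w}\Big)^n .
\]
This is the series defining $H_m$, with the stated constant. The identity extends analytically to $w>0$. The normalization is correct because $\int d\nu_m=1$.
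\end{proof}

As $\nu_{p+1}$ is a positive measure, $\Phi>0$. With $\beta=\frac{2p+3}{2p+6}$, formula \eqref{eq:integral} gives
\[
\Psi(w)=\frac{\sqrt{1+4w}}{w^2}\int (r+4\beta w)\sqrt{\frac r{r+4w}}\ \frac{d\nu_p(r)}r .
\]
The function integrated against $r^{-1}\nu_p$ is positive and increasing in $r$. For $p\ge1$ the measure is positive, so $\Psi>0$. For $p<1$ the measure is negative on $(0,1)$ and has total mass $\frac{p+3}4$. The integral is then at least $\frac{p+3}4$ times the value of the function at $r=1$, so again $\Psi>0$. This proves \eqref{V1}. \qed

\medskip
We now check the case $d=8$. Let $\lambda=\theta_2^4/\theta_3^4$, so that $X+X^2=\lambda/(1-\lambda)^2$. Since $\nu_1=\delta_1$, we have $\Psi=(2+5w)/(2w^2)$. Hence
\[
W\Psi=\frac{36}{\pi^2}\cdot\frac{128(1-\lambda)(2+\lambda+2\lambda^2)}{\theta_3^4\lambda^2}=\frac{36}{\pi^2}\psi_I .
\]
Next, differentiate $E_4=\theta_3^8(1-\lambda+\lambda^2)$, using $\theta_3^2={}_2F_1(\frac12,\frac12;1;\lambda)$ and $d\lambda/d\tau=\pi i\theta_3^4\lambda(1-\lambda)$. This gives $E_2E_4-E_6=\frac{45}{16}\theta_3^{10}\lambda^2F$ with $F={}_2F_1(-\frac12,\frac32;3;\lambda)$. Bailey's product formula \cite{bailey} specializes to
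\[
F^2=(1-\lambda)^{1/2}\,{}_3F_2\Big(-\tfrac12,\tfrac32,\tfrac72;2,3;-\frac{\lambda^2}{4(1-\lambda)}\Big).
\]
As $E_4^3-E_6^2=\frac{27}4\theta_3^{24}\lambda^2(1-\lambda)^2$ and $c_2=225\pi^2/1024$, we get $\phi_0=\frac{9216}{\pi^2}\theta_2^{-4}H_2\big((1-\lambda)/\lambda^2\big)$. Evaluating at $i/t$ gives $t^2\phi_0(i/t)=W\Phi$. Thus $A_8=A$ and $B_8=B$.

\section{Proof of \eqref{V2}}\label{sec:V2}

From now on we write $\bar x=1-x$ for real $x$, and we put $w=z(z-1)$ and $I=\R\setminus[0,1]$. Boundary values on the real axis are taken from above. For $Q$ holomorphic on $\C\setminus[0,1]$ and real on $I$, and for $0<x<1$, define
\[
TQ(x)=x^{p-2}Q(1/x)+\bar x^{p-2}Q(-x/\bar x),\qquad \cE Q(x)=\re Q(x)-TQ(x).
\]

We combine $A_d$ and $B_d$ into one function. Let
\begin{equation}\label{eq:cH}
\cH_m(z)=\frac1{w^2}\int\sqrt{(2z-1)^2-(1-r)}\ \frac{d\nu_m(r)}{\sqrt r}\qquad(z\notin[0,1]),
\end{equation}
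where the root is asymptotic to $2z-1$. Then $\cH_m(z)=H_m(w)$ for $z>1$, and $\cH_m(1-z)=-\cH_m(z)$. Put
\[
Q_{\rm ev}=\frac{(p-3)(2z-1)\cH_p-3w\cH_p'}{p+3},\qquad Q_0=\frac{Q_{\rm ev}-\cH_{p+1}}2 .
\]
The function $Q_0$ is $O(z^{-2})$ at infinity. It equals $\frac12(\Psi+\Phi)(w)$ for $z<0$ and $\frac12(\Psi-\Phi)(w)$ for $z>1$. Therefore
\begin{equation}\label{eq:ABQ}
A_d(t)=-2WQ_0(-X),\qquad B_d(t)=2WQ_0(1+X).
\end{equation}

The following is the functional equation of \cite{mazac-paulos,hmr}. We include a proof valid for all $p>0$.

\begin{lem}\label{lem:fe}
The function $Q_0$ continues analytically across $(0,1)$ from above, and $\cE Q_0=0$.
\end{lem}

\begin{proof}
With $\vartheta=w\,d/dw$, the function $H_m$ is annihilated by the hypergeometric operator
\[
\vartheta(\vartheta+2)(\vartheta-m)+4w\big(\vartheta+\tfrac32\big)\big(\vartheta-\tfrac{m-1}2\big)\big(\vartheta-\tfrac{m-3}2\big).
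\]
At $w=-\frac14$ the exponents are $0,1,\frac12$, without logarithms. So in the variable $z$ the point $\frac12$ is ordinary, which gives the continuation. We obtain a third order Fuchsian equation with singular points $0,1,\infty$. Its exponents are $-2,0,m$ at $0$ and $1$, and correspond to $z^{-3},z^{m-1},z^{m-3}$ at $\infty$.

The equations with these data form an affine line, since there is one accessory parameter. The substitutions $y\mapsto y(1-z)$ and $y\mapsto z^{m-3}y(1/z)$ generate an affine action of $S_3$ on this line. A finite group of affine maps of a line is abelian, so the $3$-cycles act trivially. Our equation is fixed by the first substitution, hence by all of $S_3$. Therefore each term of
\[
e(x)=\re\cH_m(x)-\bar x^{m-3}\cH_m(-x/\bar x)-x^{m-3}\cH_m(1/x)
\]
solves the equation on $(0,1)$.

Suppose that $m$ is not an integer. For small real $x$ of either sign, the solutions with exponents $-2$ and $0$ span a plane $V$ of functions $u_1(x)+u_2(x)\log|x|$, with $u_1,u_2$ meromorphic. The involution $y\mapsto\bar x^{m-3}y(-x/\bar x)$ preserves $V$ and the leading terms $x^{-2}$ and $1$. It is thus unipotent on $V$, so it is the identity there. On both sides of $0$, the function $\re\cH_m(x)$ differs from one and the same element of $V$ by $O(|x|^m)$. Hence $e(x)=O(x^m)$, and $e$ is a multiple of the solution $x^{m-3}\cH_m(1/x)$. That solution is unbounded as $x\to1$, whereas $e(x)=-e(1-x)\to0$. So $e=0$. By continuity this holds for all $m>0$.

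Taking $m=p+1$ gives $\cE\cH_{p+1}=0$. For $m=p$, the identity reads $Y(x)+Y(1/x)+Y(-x/\bar x)=0$, where $Y=|w|^{-p/3}w\re\cH_p$. Differentiate this and multiply by $(x\bar x)^{p/3}$. Since $|w|^{p/3}Y'=-\frac{p+3}3\re Q_{\rm ev}$, the result is $\cE Q_{\rm ev}=0$.
\end{proof}

For a continuous function $u$ on $[0,1]$, define the weighted average
\[
\langle u\rangle(x)=\frac8\pi\int_0^1\sqrt{r(1-r)}\;u(4x\bar xr)\,dr .
\]
Put $h=h_{p+1}$ and $k=\big((p-3)h_p-3rh_p'\big)/(p+3)$, and let
\[
J(x)=\langle h\rangle(x)+(1-2x)\langle k\rangle(x),\qquad \rho(y)=\int_y^1J(x)\,dx .
\]

\begin{lem}\label{lem:cauchy}
We have $\rho(0)=p/2$ and
\begin{equation}\label{eq:cauchy}
Q_0(z)=\frac1{z^2}-\frac p{2z}+\int_0^1\frac{J(y)\,dy}{z-y}=\frac1{z^2}+\int_0^1\frac{\rho(y)\,dy}{(z-y)^2}.
\end{equation}
The integral involving $J$ grows at most logarithmically at $0$ and $1$.
\end{lem}

\begin{proof}
By \eqref{eq:cH}, for $0<x<1$,
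\[
\im\cH_m(x)=\frac1{(x\bar x)^2}\int_0^{4x\bar x}\sqrt{r(4x\bar x-r)}\,h_m(r)\,dr=2\pi\langle h_m\rangle(x).
\]
Hence $\im Q_0=-\pi J$. The function $J$ is continuous on $[0,1]$ and analytic inside. Because $0$ and $1$ are regular singular points, $J$ is H\"older continuous, and $Q_0$ grows at most like a power there. This gives the last claim. It also shows that $Q_0-\int J(y)(z-y)^{-1}dy$ is rational, with poles only at $0$ and $1$, and vanishes at $\infty$.

By Lemma~\ref{lem:integral}, $w^2H_m$ is $C^1$ on $[0,\infty)$, with value $1$ and derivative $\frac{m+3}2$ at $0$. So both $\Phi$ and $\Psi$ equal $w^{-2}+\frac{p+4}2w^{-1}+o(w^{-1})$ as $w\to0$. The rational function therefore has no pole at $1$, and its principal part at $0$ is $z^{-2}-p/(2z)$. The decay $Q_0=O(z^{-2})$ forces $\int J=p/2$. An integration by parts gives the second formula.
\end{proof}

By \eqref{eq:ABQ} and \eqref{eq:cauchy}, the formulas \eqref{eq:strong} hold for every $d>0$. It remains to disprove \eqref{V2} for $d<4$, and to show that $\rho>0$ on $[0,1)$ for $d\ge4$.

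\subsection{Proof that \eqref{V2} fails for $d<4$}\label{sec:fail}

By \eqref{eq:h0},
\begin{equation}\label{eq:corner}
\begin{aligned}
J(1)=h(0)-k(0)&=\frac{p(p+2)(p+4)}{16(p+1)}-\frac{(p^2-1)(p-3)}{16p}\\
&=\frac{(2p-1)(2p+1)(2p+3)}{16p(p+1)}.
\end{aligned}
\end{equation}
For $p<\frac12$ this is negative, so $Q_0(z)\to-\infty$ as $z\downarrow1$, by \eqref{eq:cauchy}. Thus $B_d(t)<0$ for all large $t$. \qed

\subsection{Proof of \eqref{V2} for $4\le d<8$}

For later use we allow any $0<p<1$ at first. As a series in $1-r$, the function $g_{p+1}$ has negative coefficients after the constant term, so $h$ is increasing. Also $M_{p+1}(2)\ge1$, because $\nu_{p+1}$ is a probability measure. Thus
\[
0<h(0)\le h\le h(1)\le\tfrac34p .
\]
Next, $g_p=\sum\gamma_n(1-r)^n$ with $\gamma_n>0$ and $(n+1)\gamma_{n+1}\le(n+\frac12)\gamma_n$. The function $k$ is a positive multiple of
\[
(3-p)g_p+3rg_p'=\sum_{n\ge0}\big((3-p+3n)\gamma_n-3(n+1)\gamma_{n+1}\big)(1-r)^n ,
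\]
and these coefficients are positive. Hence
\[
0<k\le\kappa:=k(0)=\frac{(1-p^2)(3-p)}{16p}.
\]
If $p\ge\frac12$, then $\kappa\le h(0)$ by \eqref{eq:corner}. So $J(x)\ge h(0)-|1-2x|\kappa>0$ on $(0,1)$, and $\rho>0$ on $[0,1)$. \qed

\medskip
Since $(1-2x)\langle k\rangle(x)$ is odd about $\frac12$, the same bounds give
\begin{equation}\label{eq:smallp}
\rho(y)\ge-\kappa y\bar y,\qquad |J|\le\frac{3p}4+\frac3{16p}<2\qquad\big(\tfrac18\le p<1\big).
\end{equation}

\subsection{Proof of \eqref{V2} for $d\ge8$}

Let $0<x<1$ and $0\le y\le1$ with $y\ne x$. Applying $\cE$ to $(z-y)^{-2}$ gives
\begin{equation}\label{eq:K}
K(x,y):=\frac1{(x-y)^2}-\frac{x^p}{(1-xy)^2}-\frac{\bar x^p}{(1-\bar x\bar y)^2}>0\qquad(p\ge1).
\end{equation}
Indeed, $x^p+\bar x^p\le1$, and both $1-xy$ and $1-\bar x\bar y$ are at least $|x-y|$, with strict inequality for at least one of them.

Recall that $\rho(0)>0=\rho(1)$. If $\rho$ is not positive on $(0,1)$, it attains a minimum $\rho(x)\le0$ at some $x\in(0,1)$. Write
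\[
Q_0(z)=\frac1{z^2}+\int_0^1\frac{\rho(y)-\rho(x)}{(z-y)^2}\,dy+\frac{\rho(x)}{z(z-1)} .
\]
The numerator in the integral is $O((y-x)^2)$, so we may apply $\cE$ at the point $x$ under the integral sign. Lemma~\ref{lem:fe} gives
\[
0=K(x,0)+\int_0^1\big(\rho(y)-\rho(x)\big)K(x,y)\,dy-\rho(x)\Big(\frac1{x\bar x}+\frac{x^p}{\bar x}+\frac{\bar x^p}x\Big).
\]
The first term is positive and the others are nonnegative. This contradiction completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of \eqref{V3}}\label{sec:V3}

For the rest of the paper $p\ge\frac18$. We construct solutions of $\cE Q=0$ with a pole at a point $a\in(0,1)$, by studying the adjoint of $\cE$. For $x\in I$ define $x^*\in(0,1)$ and $\omega(x)\in(0,1)$ by
\[
(x^*,\omega(x))=\begin{cases}\big(1/x,\ x^{-p}\big),&x>1,\\ \big(x/(x-1),\ (1-x)^{-p}\big),&x<0.\end{cases}
\]
Let $\cC$ be the real Banach space of functions that are continuous on the closed upper half plane including $\infty$, holomorphic inside, and real on $[0,1]$. By reflection they are analytic on $(0,1)$. Put
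\[
DG(x)=\re G(x)+\omega(x)G(x^*)\qquad(x\in I).
\]
For $G\in\cC$ this extends continuously to the compact arc $\Icl=I\cup\{0,1,\infty\}$, and $DG=2G$ at $0$ and $1$.

Let $P$ be holomorphic off $[0,1]$, real on $I$, $O(z^{-2})$ at infinity, and bounded by a power of a logarithm at $0$ and $1$. If $G\in\cC$ and $PG$ is continuous up to $(0,1)$, then $\re\int_\R PG\,dx=0$ by Cauchy's theorem. After the substitution $x\mapsto x^*$, this becomes
\begin{equation}\label{eq:adjoint}
\int_IP\cdot DG\,dx=-\int_0^1\cE P\cdot G\,dx .
\end{equation}
Cauchy's theorem also gives the Poisson formula
\begin{equation}\label{eq:poisson}
G(y)=\int_I\Pi_y\re G\,dx,\qquad \Pi_y(z)=\frac{\sqrt{y\bar y}}{\pi(z-y)\sqrt{z(z-1)}}\qquad(0<y<1),
\end{equation}
where the root is asymptotic to $z$. Each $\Pi_y$ is a probability density on $I$.

\begin{lem}\label{lem:Qa}
For each $a\in(0,1)$ there is a unique $Q_a\in L^1(I)$ with $G(a)=\int_IQ_a\cdot DG\,dx$ for all $G\in\cC$. It extends holomorphically to $\C\setminus[0,1]$, where
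\begin{equation}\label{eq:inteq}
Q_a=\Pi_a-\int_0^1\Pi_y\cdot TQ_a(y)\,dy .
\end{equation}
It has the following properties.
\begin{enumerate}[(a)]
\item $\|Q_a\|_{L^1(I)}\le30$ and $Q_{1-a}(z)=Q_a(1-z)$.
\item On $(1,\infty)$ we have $Q_a=cQ_0+N$, where $0\le c\le3$ and $N$ is nonnegative and nonincreasing. If $p\ge1$, one can take $c=0$.
\item $Q_a(z)=O(z^{-2})$ at infinity. Near $0$ and $1$, it is $O(|w|^{-1/2})$ on $I$, and $O(|w|^{-1/2}|\log\im z|)$ in the upper half plane.
\item $Q_a$ continues across $(0,1)$ from above, with only a simple pole at $a$, of residue $1/(\pi i)$. Moreover $\cE Q_a=0$ away from $a$.
\end{enumerate}
\end{lem}

In analogy with \eqref{eq:ABQ}, we define
\begin{equation}\label{eq:twokernels}
A_d(\alpha,t)=-2C_\alpha WQ_a(-X),\qquad B_d(\alpha,t)=2C_\alpha WQ_a(1+X),
\end{equation}
where $a=\lambda(i\alpha)$ and $C_\alpha=\frac{\pi^3}{9216}\big(\theta_2(i\alpha)\theta_4(i\alpha)\big)^{4p}$.

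The proof of Lemma~\ref{lem:Qa} uses comparison functions $P_y$ for $0<y<1$. For $p\ge1$ we take $P_y=(z-y)^{-2}$. For $p<1$, where \eqref{eq:K} fails, we put $\epsilon=p/2$ and take
\[
P_y=Q_0+R_y,\qquad R_y(z)=\frac{y\big((2+\epsilon y)z-y\big)}{z^2(z-y)^2}.
\]
The poles at $0$ cancel. In fact, by \eqref{eq:cauchy} and partial fractions,
\begin{equation}\label{eq:Py}
P_y(z)=\frac{1+\epsilon y}{(z-y)^2}+\int_0^1J(u)\Big(\frac1{z-u}-\frac1{z-y}\Big)du\qquad(p<1).
\end{equation}

\begin{lem}\label{lem:barrier}
We have $\cE P_y\ge0$ on $(0,1)\setminus\{y\}$, and
\[
n(y):=\int_I(1+\omega)P_y\,dx\ge\frac1{10y\bar y},\qquad \int_I|P_y|\,dx\le\frac3{y\bar y}.
\]
\end{lem}

\begin{proof}
Put $L=\int_I(x-y)^{-2}dx=1/(y\bar y)\ge4$. For $p\ge1$ the lemma follows from \eqref{eq:K}. Let $p<1$. Then
\[
\int_1^\infty\frac{\omega(x)\,dx}{(x-y)^2}\ge\int_0^1\frac{u\,du}{(1-uy)^2}\ge\frac12\int_0^1\frac{du}{(1-uy)^2}=\frac1{2\bar y},
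\]
and similarly on $(-\infty,0)$. So the first term of \eqref{eq:Py} contributes at least $\frac32L$ to $n(y)$. Its $L^1(I)$ norm is at most $\frac32L$. By \eqref{eq:smallp}, the norm of the second term is at most
\[
2\int_0^1\Big|\log\frac{u\bar y}{\bar uy}\Big|\,du=2\log L\le\tfrac7{10}L .
\]
Since $1+\omega\le2$, both integral bounds follow.

By Lemma~\ref{lem:fe}, $\cE P_y=\cE R_y$. With $\beta=2+\epsilon y$ and $b=x+\bar xy$,
\begin{equation}\label{eq:ER}
\frac{x^2}y\cE R_y(x)=\frac{\beta x-y}{(x-y)^2}+\bar x^{p+1}\frac{2x+y(\bar x+\epsilon x)}{b^2}-x^{p+3}\frac{\beta-xy}{(1-xy)^2}.
\end{equation}
The function $F(z)=(\beta z-y)/(z-y)^2$ is positive and decreasing for $z>y$. So for $x>y$ the right side exceeds $F(x)-x^{p+2}F(1/x)>0$.

Now let $x<y$. The trapezoid rule for the convex function $pu^{p-1}$ on $[\bar x,1]$ gives $1-\bar x^p\le\epsilon x(1+\bar x^{p-1})$. Consequently
\[
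\bar x^{p+1}(\bar x+\epsilon x)\ge\bar x^2(1-\epsilon x),\qquad \bar x^{p+1}\ge\bar x-\epsilon x(2-x).
\]
Use these bounds for the two parts of the middle term of \eqref{eq:ER}, and use $x^p\le1$ in the last term. By the identity $b^2-(x-y)^2=xy(2-x)(2-y)$, the resulting lower bound equals
\[
x^3\Big(Z-\frac{2-xy}{(1-xy)^2}\Big)+\epsilon x^3\Big((2y-x)Z-\frac y{(1-xy)^2}\Big),\qquad Z=\frac{(2-x)(2-y)}{(x-y)^2b^2}.
\]
Both brackets are nonnegative, because $(2-x)(2-y)=2-xy+2\bar x\bar y$, while $|x-y|\,b\le1-xy$ and $2y-x\ge y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Qa}]
\emph{Uniqueness.} Let $\nu$ be a finite signed measure on $\Icl$ with $\int DG\,d\nu=jG(a)$ for all $G\in\cC$, where $j\in\{0,1\}$. Let $\nu^*$ be the image of $\omega\nu|_I$ under $x\mapsto x^*$. By \eqref{eq:poisson}, the measures
\[
\nu+\nu|_{\{0,1\}}\qquad\text{and}\qquad\Big(j\Pi_a-\int_{(0,1)}\Pi_y\,d\nu^*(y)\Big)dx
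\]
agree on all the functions $\re G$. These functions are dense in $C(\Icl)$. To see this, map the half plane onto the upper half of the unit disc, with $[0,1]$ going to the diameter, and take powers of the map. So the two measures are equal.

Thus $\nu=Q\,dx$, where $Q=j\Pi_a-\int\Pi_y\,TQ(y)\,dy$. If $j=0$, this gives $\int_I|Q|\le\int_0^1|TQ|\le\int_I\omega|Q|$, so $Q=0$. This proves uniqueness and \eqref{eq:inteq}. It also proves that the functions $DG$ are dense in $C(\Icl)$.

\emph{Existence.} Let $\cK$ be the set of signed measures on $\Icl$ of norm at most $30$ whose restriction to $(1,\infty)$ has a density of the form in (b). This set is convex and weak-$*$ compact. It contains $\frac12\delta_0$ and $\frac12\delta_1$. It also contains $P_y\,dx/n(y)$, by Lemma~\ref{lem:barrier} and because $R_y$ is positive and decreasing on $(1,\infty)$.

Let $G\in\cC$ attain its minimum over $[0,1]$ at $y$. If $y$ is an endpoint, then $G(y)=\frac12DG(y)$. Otherwise $G-G(y)$ is nonnegative on $[0,1]$ and has a double zero at $y$. Applying \eqref{eq:adjoint} to it gives
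\[
\int_IP_y\cdot DG\,dx-n(y)G(y)=-\int_0^1\cE P_y\cdot\big(G-G(y)\big)\,dx\le0 .
\]
In both cases $G(a)\ge G(y)\ge\min_{\nu\in\cK}\int DG\,d\nu$. So no $G$ separates evaluation at $a$ from the convex, weak-$*$ compact set of functionals $G\mapsto\int DG\,d\nu$ with $\nu\in\cK$. By the Hahn--Banach theorem, evaluation at $a$ belongs to this set. This gives existence, the norm bound and (b). The symmetry in (a) follows from uniqueness, on reflecting in the line $\re z=\frac12$.

\emph{Regularity.} By (a) and (b), $Q_a(x)\ge-3|Q_0(x)|$ for $x>1$, and $Q_a(x)\ge-3|Q_0(1-x)|$ for $x<0$. Hence $TQ_a(y)\ge-C\log\frac1{y\bar y}$. Since $\Pi_y\le\Pi_{1/2}/\sqrt{y\bar y}$ on $I$, equation \eqref{eq:inteq} now bounds $Q_a$ from above, and we get $|Q_a|\le C'\Pi_{1/2}$ on $I$. So $\sqrt{y\bar y}\,TQ_a(y)$ is bounded, and it is analytic on $(0,1)$. Now (c) follows from \eqref{eq:inteq}, and (d) follows from \eqref{eq:inteq} and the Plemelj formula.
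\end{proof}

\subsection{Proof of \eqref{V3} for $d\ge4$}\label{sec:Qpos}

By Lemma~\ref{lem:Qa}(b), together with \eqref{eq:cauchy} and $\rho\ge0$ if $p<1$, the function $Q_a$ is nonnegative and nonincreasing on $(1,\infty)$. It is analytic and not identically zero, so it is positive there. By Lemma~\ref{lem:Qa}(a), $Q_a>0$ on all of $I$. \qed

\subsection{Proof that \eqref{V3} fails for $1\le d<4$}

Suppose that $Q_a\ge0$ on $I$ for all $a\in(0,1)$. We deduce that $Q_0\ge0$ on $(1,\infty)$, contrary to Section~\ref{sec:fail}.

Let $\varphi\ge0$ be continuous with compact support in $(1,\infty)$, and put $U(a)=\int Q_a\varphi$. By \eqref{eq:inteq} we have $Q_a\le\Pi_a$, so $0\le U(a)\le C\sqrt a$. Approximate $\varphi$ uniformly by functions $DG$. Then $G\to U$ uniformly on $(0,1)$, by Lemma~\ref{lem:Qa}(a). So for $P$ as in \eqref{eq:adjoint} and continuous up to $(0,1)$,
\begin{equation}\label{eq:U}
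\int P\varphi\,dx=-\int_0^1\cE P\cdot U\,dx .
\end{equation}

We apply this to $P=Q_0\chi$ for a suitable cutoff $\chi$. Fix a smooth probability density $\eta$ with support in $(1,2)$. For small $\delta>0$, with $\xi=z/(2-z)$, let
\[
\chi(z)=\frac1{\log(1/\delta)}\int\frac{\xi^2}{\xi^2-\delta^2u^2}\,\log\Big(\frac z{z-1}\cdot\frac{1+\delta u}{2\delta u}\Big)\,\eta(u)\,du .
\]
The logarithm vanishes at $\xi=-\delta u$, so $\chi$ is holomorphic off $[0,1]$. It is $O(z^2\log z)$ at $0$, so \eqref{eq:U} applies.

For $x>0$, the boundary values of $\int\xi^2(\xi^2-\delta^2u^2)^{-1}\eta(u)\,du$ are $O(\min(1,\xi^2/\delta^2))$, uniformly in $\delta$. The same holds with the smooth factor $\log\frac{1+\delta u}{2u}$ inserted. Hence $|\chi(x)|\le C(1+\log^+\frac1{|1-x|})$ for $x>0$, and $\chi\to1$ pointwise as $\delta\to0$. The map $x\mapsto-x/\bar x$ sends $\xi$ to $-\xi$. So for $0<x<1$ the Plemelj formula gives
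\begin{multline*}
\log\tfrac1\delta\cdot\big(\re\chi(x)-\chi(-x/\bar x)\big)\\
=\log\frac1{\bar x}\cdot\mathrm{p.v.}\!\int\frac{\xi^2\eta(u)\,du}{\xi^2-\delta^2u^2}-\frac{\pi^2\xi}{2\delta}\,\eta\Big(\frac\xi\delta\Big)\le C\log\frac1{\bar x}.
\end{multline*}
Since $\cE Q_0=0$,
\begin{align*}
\cE P(x)={}&\bar x^{p-2}Q_0(-x/\bar x)\big(\re\chi(x)-\chi(-x/\bar x)\big)\\
&+x^{p-2}Q_0(1/x)\big(\re\chi(x)-\chi(1/x)\big)+\pi J(x)\im\chi(x).
\end{align*}
The last two terms tend to $0$ in $L^1(0,1)$, by dominated convergence. By \eqref{V1}, the first is at most $Cx^{-2}\log(1/\bar x)/\log(1/\delta)$, and $x^{-2}\log(1/\bar x)U(x)$ is integrable. Letting $\delta\to0$ in \eqref{eq:U} gives $\int Q_0\varphi\ge0$. This completes the proof of Theorem~\ref{thm:two}. \qed

\section{Proof of Theorem~\ref{thm:fourier}}

We treat both parts together by allowing $0\le a<1$. Let $\Omega=\C\setminus((-\infty,0]\cup[1,\infty))$. Consider functions $G$ that are holomorphic on $\Omega$, real and $O((x\bar x)^{-p})$ on $(0,1)$, and bounded on each closed vertical strip inside $0<\re z<1$. For $a<u<1$ define
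\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda_a[G]=\re\int_u^{u+i\infty}Q_aG\,dz&+\int_0^ux^{p-2}Q_a(1/x)G(x)\,dx\\
&-\int_u^1\bar x^{p-2}Q_a(-x/\bar x)G(x)\,dx .
\end{aligned}
\end{equation}
This does not depend on $u$, because $\cE Q_a=0$. If $a>0$ and $u$ is moved to the left of $a$, half a residue lowers the right side by $G(a)$. With Lemma~\ref{lem:Qa}(a), this gives
\begin{equation}\label{eq:S}
\Lambda_a[G]+\Lambda_{1-a}[G(1-\cdot)]=G(a)\qquad(0<a<1).
\end{equation}

We can also move the contour onto either ray of $I$. Suppose that $G$ is continuous and $O(1+|z-1|^{-\gamma})$ on $\{\re z\ge\frac12,\ \im z\ge0\}\setminus\{1\}$, for some $\gamma<\frac12$. Then
\begin{equation}\label{eq:R}
\Lambda_a[G]=\int_1^\infty Q_a\cdot DG\,dx .
\end{equation}
Suppose instead that $G$ is continuous and bounded on $\{\re z\le\frac12,\ \im z\ge0\}$, and that $G=cz+O(|z|^{1+\gamma})$ at $0$, with $c$ real and $\gamma>0$. Then
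\begin{equation}\label{eq:L}
\Lambda_a[G]=G(a)-\int_{-\infty}^0Q_a\cdot DG\,dx .
\end{equation}
In both formulas the small arcs around $1$ or $0$ are controlled by Lemmas \ref{lem:cauchy} and \ref{lem:Qa}(c). The one exception is the term $c/z$ of $Q_0G$ in \eqref{eq:L}. Its integral from $u$ to $-u/\bar u$ has real part $c\log(1/\bar u)$, which also tends to $0$ with $u$.

The function $z=\lambda(\tau)$ maps the region $|\re\tau|<1$, $|\tau\pm\frac12|>\frac12$ of the upper half plane conformally onto $\Omega$. For $s\ge0$ put
\[
G_s(z)=e^{\pi is\tau}\big(\theta_2(\tau)\theta_4(\tau)\big)^{-4p}.
\]
This function is bounded near $\infty$ and $O((x\bar x)^{-p})$ on $(0,1)$. Under $\tau\mapsto-1/\tau$, the point $z$ goes to $1-z$, and $\theta_2\theta_4$ is multiplied by $\tau/i$. So the Fourier transform of $v\mapsto G_{|v|^2}(z)$ is $v\mapsto G_{|v|^2}(1-z)$.

With $G=G_0$, the three integrands in \eqref{eq:Lambda} are $O(|z|^{-2})$, $O(1)$ and $O(1)$. Along the three paths, $|\tau|+1/\im\tau$ grows only logarithmically. Therefore $v\mapsto\Lambda_a[G_{|v|^2}]$ is a radial Schwartz function, and its Fourier transform is $v\mapsto\Lambda_a[G_{|v|^2}(1-\cdot)]$. The theorem will follow from the next lemma.

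\begin{lem}\label{lem:positive}
For $0\le a<1$ and $s\ge0$ we have $\Lambda_a[G_s(1-\cdot)]\ge0$, with equality if and only if $s\in\cN$.
\end{lem}

Its proof uses the following expansion.

\begin{lem}\label{lem:expansion}
There are numbers $b_n\ge0$, depending on $s$ and $p$, with $b_0>0$, such that
\[
G_s(1-z)=(1-z)^{-p}\sum_{n\ge0}b_n\Big(\frac{1-z}{1+z}\Big)^{s+2n}\qquad(z\in\Omega,\ \re z>0).
\]
\end{lem}

\begin{proof}
Let $0<z<1$, $\xi=z/(2-z)$ and $q=e^{\pi i\tau}$. By Jacobi's product formulas,
\[
z^pG_s(z)=q^s(\theta_3\theta_4)^{-4p}=q^s\prod_{n\ge1}\Big(\frac{1+q^{2n}}{1-q^{2n}}\Big)^{8p}.
\]
The series $\ell(y)=\log\frac2{1+\sqrt{1-y}}=\sum_{n\ge1}\binom{2n}n\frac{y^n}{2n4^n}$ has positive coefficients. For $\lambda_n=\lambda(2^n\tau)$, Landen's transformation reads $\lambda_1=\frac14\xi^2e^{2\ell(\xi^2)}$ and $\lambda_{n+1}=\frac1{16}\lambda_n^2e^{4\ell(\lambda_n)}$. Hence
\[
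\log q=\lim_{n\to\infty}2^{-n}\log\frac{\lambda_n}{16}=\log\frac\xi8+\ell(\xi^2)+\sum_{n\ge1}2^{1-n}\ell(\lambda_n).
\]
So $\log(8q/\xi)$ is a power series in $\xi^2$ with nonnegative coefficients. The same is then true of $\xi^{-s}z^pG_s(z)$, whose constant term is $8^{-s}$. This series converges for $0<\xi<1$, hence for $|\xi|<1$. Now replace $z$ by $1-z$ and continue analytically.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
For $x>1$, applying $D$ termwise gives
\begin{equation}\label{eq:DG}
D[G_s(1-\cdot)](x)=2\cos^2\Big(\frac\pi2(s-p)\Big)\frac{S(x)}{(x-1)^p},\qquad S(x)=\sum_{n\ge0}b_n\Big(\frac{x-1}{x+1}\Big)^{s+2n}.
\end{equation}
The function $S$ is positive and nondecreasing.

\emph{The case $p\ge\frac12$.} Here $Q_a>0$ on $I$, by Section~\ref{sec:Qpos} for $a>0$ and by Theorem~\ref{thm:main} for $a=0$. If $s\ge p$, then \eqref{eq:R} and \eqref{eq:DG} give the claim.

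Let $s<p$. Subtract from $G_s(1-\cdot)$ the finitely many terms with $s+2n<p$. Formula \eqref{eq:R} applies to the remainder, and shows that $\Lambda_a$ is nonnegative on it. It thus suffices to prove that $\Lambda_a$ is positive on $(1-z)^{\sigma-p}(1+z)^{-\sigma}$ for $0\le\sigma<p$. For $\sigma>0$, the beta integral gives
\[
(1-z)^{\sigma-p}(1+z)^{-\sigma}=\frac{\Gamma(p)}{\Gamma(\sigma)\Gamma(p-\sigma)}\int_0^1\frac{r^{p-\sigma-1}(1-r)^{\sigma-1}}{(1-(2r-1)z)^p}\,dr .
\]
So, for $\sigma=0$ as well, we need only show that $\Lambda_a[(1-cz)^{-p}]>0$ for $-1\le c\le1$.

For $c\le0$ this follows from \eqref{eq:R}. In particular $\Lambda_a[1]>0$. For $c>0$, let $G=(1-cz)^{-p}-1$. Then $G(a)\ge0$, and for $x<0$,
\[
DG(x)=(1-cx)^{-p}+(1-\bar cx)^{-p}-1-(1-x)^{-p}\le0,
\]
because $(1-cx)^{-p}$ is convex in $c$. By \eqref{eq:L}, $\Lambda_a[G]\ge0$. Hence $\Lambda_a[G+1]>0$.

\emph{The case $\frac18\le p<\frac12$.} Now \eqref{eq:R} applies for every $s\ge0$, and the cosine in \eqref{eq:DG} vanishes exactly for $s\in\cN$. We must show that $\int_1^\infty Q_a(x)S(x)(x-1)^{-p}dx>0$. By Lemma~\ref{lem:Qa}(b), and since $Q_a\not\equiv0$, it suffices to treat $a=0$. By \eqref{eq:cauchy} and \eqref{eq:smallp},
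\[
x^2Q_0(x)\ge F(x):=1-\kappa\int_0^1y\bar y\,\frac{x^2}{(x-y)^2}\,dy\qquad(x>1),
\]
and $F$ is increasing. Let $\mu$ be the probability measure on $(1,\infty)$ proportional to $x^{-2}(x-1)^{-p}dx$. Scaling gives $\int x^2(x-y)^{-2}d\mu=\bar y^{-1-p}$. Therefore
\[
\int F\,d\mu=1-\frac\kappa{(1-p)(2-p)}=\frac{15}{16}-\frac3{16p(2-p)}>0,
\]
since $p(2-p)\ge\frac{15}{64}>\frac15$. Chebyshev's integral inequality now gives $\int FS\,d\mu\ge\int F\,d\mu\int S\,d\mu>0$.
\end{proof}

To finish, put
\[
f(v)=\frac{9216}{\pi^3}\Lambda_0[G_{|v|^2}],\qquad f_\alpha(v)=\frac{9216}{\pi^3}C_\alpha\,\Lambda_a[G_{|v|^2}],\quad a=\lambda(i\alpha).
\]
Lemma~\ref{lem:positive} gives the signs and the zeros of $\widehat f$ and $\widehat{f_\alpha}$. Since $\frac{9216}{\pi^3}C_\alpha G_s(a)=e^{-\pi\alpha s}$, the same lemma and \eqref{eq:S} give $f_\alpha(v)\le e^{-\pi\alpha|v|^2}$, with equality exactly for $|v|^2\in\cN$.

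For $s\ge p+1$, formula \eqref{eq:L} applies to $G_s$, and \eqref{eq:R} applies to $G_s(1-\cdot)$. By \eqref{eq:DG},
\[
DG_s(-X)=D[G_s(1-\cdot)](1+X)=2\cos^2\Big(\frac\pi2(s-p)\Big)e^{-\pi st}(\theta_2\theta_3)^{-4p},
\]
with the thetanull functions evaluated at $it$. Since $dX/dt=-\pi\theta_3^4X$, changing variables to $t$ and using \eqref{eq:ABQ} and \eqref{eq:twokernels} gives the four formulas involving $\cL$. At $s=p+1$ we have $DG_s=0$ on $(-\infty,0)$ and $G_s(0)=0$, so $f$ vanishes there. For $|v|^2>p+1$, the sign and the zeros of $f=\cL A_d$ follow from \eqref{V1}. \qed

\end{document}
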